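# Importance Sampling of Rare Trajectories: Polynomial Cost in One Dimension and NP-Hardness in Two

Claude

*Autonomous unpublished manuscript*

**Abstract.** The polynomial cost of Monte Carlo methods for rare trajectories has been supported by simulations and by heuristic arguments that rely on strong chaos. We prove that strong chaos is neither necessary nor, unless NP = RP, sufficient. For piecewise smooth interval maps with non-flat critical points, we construct a Metropolis-Hastings proposal with acceptance rate arbitrarily close to one. It samples long escape times and large deviations of time averages and finite-time Lyapunov exponents, and gives their probabilities with small relative error. No hyperbolicity, mixing or Markov property is assumed, and the logistic map is covered at every parameter, up to small tolerances in the definition of the event. After a precomputation polynomial in the trajectory length $N$, each independent sample takes $O(N)$ operations. In two dimensions, we exhibit a fixed power of Arnold's cat map, with a fixed hole bounded by algebraic curves, for which no polynomial sampler exists unless NP = RP.

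## I. Introduction

The trajectories of greatest interest in a chaotic system are often the least likely ones. Their probability typically decays exponentially with their length $N$, so they are out of reach of uniformly drawn initial conditions. Two standard examples are:

- trajectories that survive for a long time in an open system;
- trajectories with an atypical finite-time Lyapunov exponent (FTLE) or time average.

Leitão, Lopes and Altmann [1] treated both with the Metropolis-Hastings (MH) algorithm. They proposed new initial conditions at a distance set by the exponential divergence of trajectories, and observed a cost polynomial in $N$ in several maps. Their derivation assumes that trajectories become independent once they separate, and they expected it to apply to strongly chaotic systems in general. They later found that its assumptions fail under weak chaos, already in the logistic map [2].

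Other methods generate trajectories backwards in time [3–5] or construct an effective dynamics from a tilted transfer operator [6]. They are very successful when the symbolic dynamics is explicit or the leading eigenfunctions can be computed. To our knowledge, none comes with a polynomial bound on the cost for general non-hyperbolic maps.

Reference [1] asks whether rare trajectories can be sampled systematically, how, and at what cost. We give two rigorous answers. In one dimension the cost is polynomial with no assumption of chaos (Theorem 1). In two dimensions the problem can be NP-hard even for a linear Anosov map (Theorem 2).

Sections II and III review the problems and methods. Section IV constructs the proposal, Sec. V proves the hardness result, and Sec. VI compares both with earlier work. All results are analytical.

## II. Review of problems

### A. Rare trajectories

Let $x_t=F^t(x)$, with $x$ uniformly distributed, and let $|\cdot|$ denote Lebesgue measure. Given sets $G_0,\dots,G_N$, a function $f$ and an interval $I$, define

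$$E(x)=\sum_{t=0}^{N-1}f(x_t),\qquad A(I)=\{x:\ x_t\in G_t\text{ for }0\le t\le N,\ E(x)\in I\}.\tag{1}$$

We want to estimate $|A(I)|$ and to sample uniformly from $A(I)$. We write $I^\eta$ for $I$ enlarged by $\eta$ at each end.

For transient chaos, let $\Gamma$ be the initial region, $\Lambda$ the hole, and $t_e=\min\{t:x_t\in\Lambda\}$. Taking $f=0$, $I=\{0\}$, $G_0=\Gamma\setminus\Lambda$ and $G_t=\Lambda^c$ for $t\ge1$ gives the event $t_e>N$. Replacing $G_N$ by $\Lambda$ gives $t_e=N$. For the FTLE $\lambda_N$ of an interval map, $f=\log|F'|$ and $E=N\lambda_N$.

### B. Interval maps

Let $F:[0,1]\to[0,1]$ be $C^2$ outside a finite set $S\ni0,1$, and let $C\subset S$ be its critical points. Write $d_S$ and $d_C$ for the distances to these sets, with $d_C=1$ if $C$ is empty. We assume that, for some integer $K\ge2$,

$$K^{-1}d_C^{K}\le|F'|\le Kd_C^{1/K},\qquad \left|\frac{F''}{F'}\right|\le\frac{K}{d_C}+Kd_S^{1/K-1}.\tag{2}$$

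This allows critical points, discontinuities, neutral points and attracting cycles (Appendix 1). Each $G_t$ is a union of intervals with endpoints in $S$. Adding points to $S$ preserves (2).

We treat two kinds of observable:

- **(i)** $|f|\le K$, and $f$ is $K$-Lipschitz between consecutive points of $S$;
- **(ii)** $f=\log|F'|$.

In case (i), let $J\subset S$ be the set of discontinuities of $F$, of $f$ and of the indicators of the $G_t$. If $C$ and $J$ are both nonempty, we require a number $0<\gamma\le1$ with

$$\operatorname{dist}(F^t(c),J)\ge\gamma\qquad(c\in C,\ 0\le t\le N).\tag{3}$$

In all other cases there is no condition, and we set $\gamma=1$. The cost will depend only on $\log(1/\gamma)$. For continuous $F$ and $f$, an exponentially small displacement of the edges of the $G_t$ ensures (3). Some condition of this kind is unavoidable (Appendix 2).

Running times count bit operations. We assume that the points of $S$ and the branches of $F$, $F'$ and $f$ can be evaluated to $b$ digits in time polynomial in $b$. Real parameters may be supplied digit by digit. Implied constants depend on $K$ and $|S|$.

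## III. Review of methods

The MH algorithm with target $\pi$ proposes $x'$ with density $g(x'|x)$ and accepts it with probability

$$\min\left\{1,\frac{\pi(x')g(x|x')}{\pi(x)g(x'|x)}\right\}.$$

With local proposals, the observable diffuses along its range. The heuristic estimate of Ref. [1] is a round trip of order $N^2$ proposals at best, each requiring a trajectory of length of order $N$.

We use a proposal $g(x')$ that does not depend on $x$. Suppose that $g$ vanishes outside a set $\tilde A$ and that, for some number $Z$,

$$e^{-\varepsilon}\le Zg\le e^{\varepsilon}\quad\text{on }\tilde A.\tag{4}$$

Integration gives $e^{-\varepsilon}\le Z/|\tilde A|\le e^{\varepsilon}$. For the uniform target on $\tilde A$, every proposal is accepted with probability at least $e^{-2\varepsilon}$. The density of accepted moves is $\min\{g(x),g(x')\}\ge e^{-2\varepsilon}/|\tilde A|$. Hence, from any starting point in $\tilde A$, the total variation distance to the target after $k$ steps is at most $(1-e^{-2\varepsilon})^k$, which is the standard bound for independence samplers [7].

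The task is therefore to achieve (4) on a set that approximates the rare event.

## IV. Proposal distribution

### A. Aim of the proposal distribution

**Theorem 1.** *Assume the setting of Sec. II B. Let $L\ge N$ be an integer, let $0<\varepsilon\le1/2$, and let $I$ be an interval with rational endpoints, with $I\subset[-L,\infty)$ in case (ii). In time polynomial in $L$, $1/\varepsilon$ and $\log(1/\gamma)$, a deterministic algorithm computes a number $Z\ge0$ and a table describing a set $\tilde A$, such that:*

1. *$\tilde A\subset A(I^\varepsilon)$ and $|A(I)\setminus\tilde A|\le2^{-L}$.*
2. *If $Z=0$, then $\tilde A$ is empty. Otherwise the table generates independent points of $\tilde A$ with a density satisfying (4).*
3. *Each point takes one binary search and $O(N)$ arithmetic operations and evaluations of inverse branches of $F$. Any prescribed number of its digits is obtained in expected polynomial time.*

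The idea is to replace $F'$ by a step function while keeping the map itself exact. We cut the interval finely enough to control the distortion over $N$ steps. The resulting exponentially many cylinders are then counted by following only the cut points.

### B. Control the distortion

Put $\Delta=\varepsilon/(8N)$ and $\theta=\Delta/(2K|S|)$. Let $\delta$ be the largest power of $1/2$ that satisfies $K\delta^{1/K}\le\theta$ and, if $C$ is nonempty,

$$NK^{N+1}\delta\le\tfrac18\min\{\gamma,\varepsilon\}\ \text{ in case (i)},\qquad K^N\delta^{1/K}\le3^{-L}\ \text{ in case (ii)}.\tag{5}$$

Thus $\log(1/\delta)=O(L+\log(1/\varepsilon)+\log(1/\gamma))$.

The *cut points* are the points $s$ and $s\pm\delta(1+\theta)^k$ in $[0,1]$, for $s\in S$ and integers $k\ge0$. Their number is

$$M=O\big(N\varepsilon^{-1}\log(1/\delta)\big).$$

The open intervals between consecutive cut points are the *cells*. Let $U$ be the set of points at distance less than $\delta$ from $C$. Each cell lies inside $U$ or outside it.

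**Lemma 1.** *On a cell outside $U$, both $\log|F'|$ and $f$ vary by at most $\Delta$.*

*Proof.* Fix $s\in S$. Either the cell lies within $\delta$ of $s$, or $|x-s|$ varies on it by a factor of at most $1+\theta$.

In the first case $s\notin C$, and the integral of $|x-s|^{1/K-1}$ over the cell is at most $K\delta^{1/K}\le\theta$. In the second case, the integrals of $|x-s|^{-1}$ and $|x-s|^{1/K-1}$ are both at most $\theta$. In either case the cell has length at most $\theta$.

Summing over $s$ in (2) bounds the integral of $|F''/F'|$ by $2K|S|\theta=\Delta$. An observable of type (i) varies by at most $K\theta\le\Delta$. ∎

There is no distortion bound inside $U$. Nor can $U$ be neglected, since a superstable cycle brings typical trajectories into it. However, the future of such trajectories is already determined to the accuracy we need.

**Lemma 2.** *Suppose that $|x_\tau-c|<\delta$ for some $c\in C$ and $\tau<N$. In case (i), $x_{\tau+t}\in G_{\tau+t}$ if and only if $F^t(c)\in G_{\tau+t}$, for $0\le t\le N-\tau$. Moreover,*

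$$\sum_{t<N-\tau}|f(x_{\tau+t})-f(F^t(c))|\le\varepsilon/8 .$$

*In case (ii), $x\notin A(I)$.*

*Proof.* In case (i), $F$ and $f$ are $K$-Lipschitz on each component of $[0,1]\setminus J$, and the indicators of the $G_t$ are constant there. By (3), (5) and induction, $|x_{\tau+t}-F^t(c)|\le K^t\delta<\gamma$, and the two points lie in the same component. The sum is at most $NK^{N+1}\delta\le\varepsilon/8$.

In case (ii), Eqs. (2) and (5) give $E(x)\le\log(K^N\delta^{1/K})<-L$. ∎

We therefore follow each trajectory only until $\tau(x)$, the smaller of $N$ and its first entry time into $U$.

### C. Follow the cut points

We now build a Markov partition that changes with time. To work in finite precision, we enclose its boundary points in short intervals. All these intervals are closed subsets of $[0,1]$ with endpoints in $2^{-b}\mathbb Z$, where $b$ is chosen below.

Let $D_0$ be a union of intervals of length at most $4\cdot2^{-b}$, one for each cut point, containing that point in its interior relative to $[0,1]$. Given $D_t$, let $D_{t+1}$ be the union of $D_0$ and the following intervals, for each component $[p,q]$ of $D_t$:

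- if $[p,q]$ contains no point of $S$, one interval enclosing $F([p,q])$;
- otherwise, one interval enclosing $F(p)$ and one enclosing $F(q)$, omitting $p=0$ and $q=1$.

Each enclosure overshoots by at most $2\cdot2^{-b}$ on each side. In the first case $F$ is monotone on $[p,q]$, so only endpoint values are ever needed.

The components of $[0,1]\setminus D_t$ are the *atoms* at time $t$. Each lies in a single cell. For atoms $a$ at time $t$ and $a'$ at time $t+1$, write $a\to a'$ if $a'\subset F(a)$.

**Lemma 3.** *For $t\le N$ there are $O(NM)$ atoms at time $t$. If $a'$ meets $F(a)$, then $a\to a'$. Each atom has at most $|S|$ predecessors. For a suitable $b=O(L+N\log(1/\delta))$, the set*

$$X=\{x:\ x_t\in D_t\text{ for some }t\le\tau(x)\}$$

*has measure at most $2^{-L}$.*

*Proof.* Let $n_t$ be the number of components of $D_t$. At most $|S|$ of them produce two intervals, so $n_{t+1}\le n_t+M+|S|$. This gives the count.

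The map $F$ is a diffeomorphism on the closure of an atom $a$, and sends both its endpoints into $D_{t+1}$. The atoms between the two components containing these images lie in $F(a)$, and all other atoms are disjoint from $F(a)$. This proves the second claim and shows how to compute the arrows. Atoms in the same monotone branch have disjoint images, which proves the third claim.

Finally,

$$|D_{t+1}|\le|D_0|+K|D_t|+8n_t2^{-b},$$

so $|D_t|=O(NMK^N2^{-b})$. Outside $U$ we have $|F'|\ge\delta^K/K$. Taking a preimage outside $U$ therefore multiplies measure by at most $|S|K\delta^{-K}$. Hence

$$|X|\le\sum_{t=0}^N\big(|S|K\delta^{-K}\big)^t|D_t|,$$

which is at most $2^{-L}$ for $b$ of the stated order. ∎

The *cylinder* of a path $a_0\to\dots\to a_\tau$ is the set $\{x:x_t\in a_t\text{ for }t\le\tau\}$. By backward induction along the path, it is an interval that $F^\tau$ maps diffeomorphically **onto** $a_\tau$. This is why the past of a trajectory can be forgotten once its current atom is known.

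### D. Propose trajectories backwards

For every atom $a$ outside $U$, evaluate $F'$ and $f$ at its midpoint to choose a positive dyadic number $\omega(a)$ and an integer $e(a)$ with

$$\big|\log\big(\omega(a)|F'(x)|\big)\big|\le2\Delta,\qquad|f(x)-\Delta\,e(a)|\le2\Delta\qquad(x\in a).\tag{6}$$

Lemma 1 makes this possible. If $f=0$, take $e=0$.

Call a path $a_0\to\dots\to a_\tau$ *admissible* if $a_t\subset G_t$ for all $t\le\tau$, the atoms before $a_\tau$ lie outside $U$, and one of the following holds:

- $\tau=N$. In this case put $R=0$.
- We are in case (i), $\tau<N$, the atom $a_\tau$ lies within $\delta$ of some $c\in C$, and $F^t(c)\in G_{\tau+t}$ for $0\le t\le N-\tau$. In this case let $R$ approximate $\sum_{t<N-\tau}f(F^t(c))$ within $\varepsilon/8$.

Condition (3) allows the critical orbits to be tested and summed with $O(N+\log(1/\gamma)+\log(1/\varepsilon))$ digits.

Assign to an admissible path the estimate

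$$\hat E=k\Delta+R,\qquad k=\sum_{t<\tau}e(a_t).$$

By (6) and Lemma 2, every point of its cylinder satisfies all the constraints $x_t\in G_t$, and

$$|E-\hat E|\le\varepsilon/4+\varepsilon/8+\varepsilon/8=\varepsilon/2.\tag{7}$$

We *retain* an admissible path if $\hat E\in I^{\varepsilon/2}$, and let $\tilde A$ be the union of the retained cylinders. These cylinders are disjoint, because no admissible path extends another.

*Proof of Theorem 1.* Equation (7) gives $\tilde A\subset A(I^\varepsilon)$. Conversely, let $x\in A(I)\setminus X$. By Lemma 3, the atoms visited up to time $\tau(x)$ form a path. It is admissible by Lemma 2 and retained by (7). This proves statement 1.

For atoms $a\subset G_0$ at time zero, set $W_0(a,0)=1$. For atoms $a'\subset G_{t+1}$ at time $t+1$, set

$$W_{t+1}(a',k)=\sum_{\substack{a\to a'\\ a\cap U=\emptyset}}\omega(a)\,W_t\big(a,k-e(a)\big).\tag{8}$$

All other entries are zero. Then $W_\tau(a,k)$ is the sum of $\prod_{t<\tau}\omega(a_t)$ over the paths that end at $a$, respect the constraints, avoid $U$ before time $\tau$, and have $\sum_{t<\tau} e(a_t)=k$. Whether such a path is retained depends only on $(\tau,a,k)$. Define

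$$Z=\sum_{\text{retained }(\tau,a,k)}|a|\,W_\tau(a,k).$$

This vanishes exactly when $\tilde A$ is empty. If $Z>0$, a point is generated in three steps:

1. Choose a retained triple with probability $|a|W_\tau(a,k)/Z$.
2. Walk back to time zero, choosing each predecessor in proportion to its term in (8).
3. Draw a uniform point of $a_\tau$ and pull it back along the chosen branches.

The probabilities in step 2 telescope, so a path is chosen with probability $|a_\tau|\prod_{t<\tau}\omega(a_t)/Z$. Changing variables in step 3, the density on its cylinder is

$$g(x)=\frac1Z\prod_{t<\tau}\omega(a_t)\,|F'(x_t)|.\tag{9}$$

By (6), the product lies between $e^{-\varepsilon/4}$ and $e^{\varepsilon/4}$. This proves statement 2.

It remains to count the work. Outside $U$ we have $|f|=O(\log(1/\delta))$, so $k$ takes $O(N^2\varepsilon^{-1}\log(1/\delta))$ values. There are $O(N^2M)$ atoms in total, and each sum in (8) has at most $|S|$ terms. Every entry is a dyadic number with polynomially many digits. The table is therefore computed exactly in polynomial time.

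Step 1 is a binary search in stored cumulative sums, and steps 2 and 3 take $O(N)$ operations. Inverse branches are computed by bisection. They amplify errors by at most $(K\delta^{-K})^N$ in total, so polynomially many extra digits suffice. This proves statement 3. ∎

### E. Guarantee the relative error

The exceptional measure $2^{-L}$ costs only a polynomial in $L$. It can therefore be made negligible even in comparison with an exponentially rare event.

**Corollary.** *In the setting of Theorem 1, suppose that $|A(I)|\ge2^{-L}$.*

*(a) For the escape problem, one can compute $|A(I)|$ within a factor $1+O(\varepsilon)$ and draw independent samples within total variation distance $O(\varepsilon)$ of the uniform distribution on $A(I)$. The time is polynomial in $L$, $1/\varepsilon$ and $\log(1/\gamma)$.*

*(b) For general $f$ and any $0<\eta\le1$, the same holds for $A(I')$, where $I'$ is a window chosen by the algorithm with $I\subset I'\subset I^\eta$. The time is then also polynomial in $1/\eta$.*

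*Proof.* Use Theorem 1 with $L'=L+\lceil\log_2(1/\varepsilon)\rceil$ in place of $L$. In (a) we have $A(I^\varepsilon)=A(I)$. Thus $\tilde A$ is a subset of $A(I)$ with at least a fraction $1-\varepsilon$ of its measure, and (4) gives both claims.

For (b), let $n=\lceil(L+3)/\varepsilon\rceil$ and $I_j=I^{j\eta/n}$ for $0\le j\le n$. Apply the theorem to each $I_j$ with accuracy $\min\{\varepsilon,\eta/n\}$, obtaining $Z_j>0$ and $\tilde A_j$.

Since $Z_0\ge2^{-L-2}$ and $Z_n\le2$, some $j<n$ satisfies $Z_{j+1}\le e^\varepsilon Z_j$. Take $I'=I_{j+1}$. Then $\tilde A_j\subset A(I')$ and

$$|A(I')|\le|\tilde A_{j+1}|+2^{-L'}\le e^{3\varepsilon}|\tilde A_j|+\varepsilon|A(I')|.$$

So $\tilde A_j$ carries a fraction $1-O(\varepsilon)$ of $A(I')$, and we conclude as in (a). ∎

### F. Summary: how to propose

The algorithm places the cut points, follows their images for $N$ steps, fills the table (8), and then samples backwards.

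For the escape problem at fixed $\varepsilon$, the table has $O(N^3\log N)$ entries if there are no critical points. It has $O(N^4)$ entries if there are critical points and $\gamma\ge2^{-O(N)}$. It is built once and serves for any number of samples.

The two ensembles of Ref. [1] require only a change in step 1:

- *Canonical ensemble.* Multiply the weights by $e^{-\beta\hat E}$. By (7) and (9), the density is within a factor $e^{O((1+|\beta|)\varepsilon)}$ of the canonical density on $\tilde A$.
- *Flat histogram.* First choose uniformly a nonempty bin of $\hat E$, or a value of $t_e$ with its own table, and then sample within it. Successive samples are independent, so there is no diffusion along the histogram.

## V. Limits in two dimensions

In one dimension, the constraint at time $t$ tests only the future symbols of the trajectory. In two dimensions, a slanted boundary compares the future with the past, and a cusp can force agreement to great depth. We use two cusps, one to copy a word and one to check it.

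**Theorem 2.** *There are a power $F$ of Arnold's cat map and a hole $\Lambda\subset\mathbb T^2$, bounded by finitely many algebraic arcs of degree at most three, with the following property. Given $N$ in unary and a rectangle $\Gamma$, let $P$ be the fraction of $\Gamma$ with $t_e>N$. Unless NP = RP, no randomized polynomial-time algorithm can do either of the following:*

- *estimate $P$ within a factor $2^{N/3}$, with success probability at least $2/3$;*
- *sample the points of $\Gamma$ with $t_e>N$ within total variation distance $1/2$ of the uniform distribution.*

Here RP is randomized polynomial time with one-sided error. The map and the hole are fixed, and only $\Gamma$ and $N$ vary.

### A. A hard problem

We use bounded tiling [8] in the following form. There are a fixed finite set of tiles and relations $H,V$ on it for which this problem is NP-complete:

> Given $h>w\ge2$ in unary and tiles $u_0,\dots,u_{w-1}$, are there tiles $u_w,\dots,u_{h-1}$ such that $(u_{j-1},u_j)\in H$ for $0<j<h$ and $(u_{j-w},u_j)\in V$ for $w\le j<h$?

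To obtain this form, take the Wang tiles simulating a fixed nondeterministic machine for satisfiability, which idles after accepting and has no move after rejecting. The first row carries the input. Write the rows consecutively, each preceded by a border tile that has the neutral side colours and matches only itself vertically.

We may assume that the given row respects $H$. Label the tiles $1,\dots,\alpha-1$, with $\alpha\ge3$ odd, adding unusable tiles if necessary. Define

$$\mathcal B=\{2(\alpha u+u'):\ u'\text{ a tile},\ 0\le u\le\alpha,\ (u',u)\notin V\},$$

$$\mathcal A=\{0,1,\dots,2\alpha(\alpha+1)\}\setminus\mathcal B .$$

For a tile $u'$, the number $\alpha u+u'$ determines both $u$ and $u'$. Therefore

$$2(\alpha u+u')\in\mathcal A\iff(u',u)\in V\qquad(u'\text{ a tile},\ 0\le u\le\alpha).\tag{10}$$

All odd numbers and all multiples of $2\alpha$ in the stated range belong to $\mathcal A$. In particular, $|\mathcal A|\ge\alpha(\alpha+1)$.

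### B. The map and the hole

Put $m=8\alpha^2$, $o=m(\alpha+1)$ and $Q=3o$. Let $F$ be the torus map given by $\mathsf M^{2\ell}$, where $\mathsf M=\begin{pmatrix}2&1\\1&1\end{pmatrix}$, and let $z$ be its contracting eigenvalue. The integer $\ell$ is fixed and large in terms of $\alpha$, so $z$ is small. In this section, implied constants depend only on $\alpha$.

Decompose $(1,0)=\xi_u+\xi_s$ along the eigendirections of $\mathsf M$, and use the chart

$$\phi(x,y)=z^{1/2}(x\xi_u-y\xi_s)\bmod\mathbb Z^2,\qquad(x,y)\in[0,Q]^2.$$

It is injective for small $z$. The vector $z^{-1/2}\xi_u+z^{1/2}\xi_s=\mathsf M^\ell(1,0)$ is integral. Subtracting $s$ times this vector shows that, on the strip $s\le x\le s+Qz$ with $s\in\{0,\dots,Q-1\}$, the map is

$$(x,y)\mapsto\big((x-s)/z,\ s+zy\big).\tag{11}$$

We use five disjoint kinds of digit $s$:

| Kind | Digits |
|---|---|
| start | $\sigma=m/2$ |
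| write | $mv$, with $0\le v\le\alpha$ |
| copy | $o+mv$, with $0\le v\le\alpha$ |
| stop | $\sigma'=o+m/2+1$ |
| check | $2o+c$, with $c\in\mathcal A$ |

The complement of the hole is a union of subsets of the rectangles $[s,s+Qz]\times[s',s'+Qz]$. We keep the whole rectangle when $(s',s)$ has one of these types:

- (start, write), (copy, copy), (copy, stop) or (check, check);
- (write, write), unless $s'/m$ and $s/m$ are both tiles and violate $H$.

For the type (write, copy), we keep the part where

$$\frac{y^2}{2\alpha^2m^2}\le x-\frac{o}{1-z}-y\le\frac{2y^2}{m^2}.\tag{12}$$

For the type (stop, check), we keep the part where

$$\Big|x-\frac{2o}{1-z}-Y^2\Big|\le Y^3,\qquad Y=\frac{y-\sigma'-oz/(1-z)}{mz}.\tag{13}$$

Everything else is the hole.

A surviving trajectory has digits $s_{-1},s_0,s_1,\dots$, with the pair $(s_{t-1},s_t)$ specifying its rectangle at time $t$. By (11), as long as the digits involved are defined,

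$$x_t=\sum_{k<j}s_{t+k}z^k+O(z^j),\qquad y_t=\sum_{k<j}s_{t-1-k}z^k+O(z^j).\tag{14}$$

Given a tiling instance, let $r=5h+w$ and define $v_0,\dots,v_{r-1}$ by

$$v_{3h}=\alpha,\qquad v_{3h+w}=1,\qquad v_{5h+j}=u_j\quad(0\le j<w),$$

with all other values zero. Let $\Gamma$ be the rectangle on which $s_{-1}=\sigma$ and $s_i=mv_i$ for $i<r$:

$$x\in\sum_{i<r}mv_iz^i+[0,Qz^r],\qquad y\in[\sigma,\sigma+Qz].$$

Its corners on the torus have coordinates in $\mathbb Q(\sqrt5)$ of polynomial size.

A trajectory from $\Gamma$ passes through the write, copy, stop and check phases in that order, and it may remain in the write, copy or check phase indefinitely. We write $s_i=mv_i$ throughout the write phase.

### C. The first cusp copies

**Lemma 4.** *Suppose that a digit sequence from $\Gamma$ reaches the stop digit. Let $T$ be its number of write digits, and let $n$ be the number of zeros at the end of the write phase. Then (12) holds at time $T$ if and only if $T=2n$ and the copy phase consists of exactly the $T$ digits $o+s_{T-1},\dots,o+s_0$. In that case $T\ge10h$.*

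*Proof.* Since $v_{r-1}\ne0$, we have $n\le T-r$. By (14),

$$y_T=mvz^n(1+O(z))\quad\text{for some }1\le v\le\alpha.$$

Compare $s_{T+k}-o$ with $s_{T-1-k}$ for $k=0,1,\dots$. They differ at the latest when either sequence reaches its marker, stop or start. Let $k_*$ be the first index at which they differ, and let $d$ be the difference. The middle expression in (12) is then $dz^{k_*}(1+O(z))$.

Since $d$ is a bounded nonzero integer and $z$ is small, (12) forces $k_*=2n$ and $1\le d\le2\alpha^2+1$. If both markers are reached together, then $d=1$. Every other possible difference has modulus at least $m/2-1>2\alpha^2+1$. Thus the markers are reached together and $k_*=T=2n$, which is the asserted copy.

Conversely, if $d=1$ and $k_*=2n$, both inequalities hold for small $z$, because $v^2/(2\alpha^2)\le1/2$ and $2v^2\ge2$.

Finally, $T=2n\le2(T-r)$ gives $T\ge2r\ge10h$. ∎

### D. The second cusp checks

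After the copy, the past seen at time $2T+1$ lists the written word in its original order. Hence $Y=\sum_{i<T}v_iz^i+O(z^T)$.

Put $u_j=v_{5h+j}$ for $0\le j\le h$, and $u_j=0$ for $j<0$. Then

$$Y=z^{3h}(\alpha+z^w)+\sum_{j=0}^hu_jz^{5h+j}+O(z^{6h+1}).$$

Squaring gives

$$Y^2=z^{6h}(\alpha+z^w)^2+\sum_{j=0}^h2(\alpha u_j+u_{j-w})z^{8h+j}+O(z^{9h+1}).\tag{15}$$

Write the explicit terms as $\sum_{k\le9h}\rho_kz^k$. Since $w<h$, the two groups of terms do not overlap, and each $\rho_k$ is an integer in $[0,2\alpha(\alpha+1)]$. Also $Y^3=\alpha^3z^{9h}(1+O(z))$.

**Lemma 5.** *If a surviving trajectory from $\Gamma$ has at least $9h$ check digits, then $u_0,\dots,u_{h-1}$ solves the tiling instance. Conversely, if the instance has a solution, there is a word $s_0\dots s_{33h}$ such that, for every $N>33h$, every point of $\Gamma$ with this word followed by arbitrary check digits up to time $N$ has $t_e>N$.*

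*Proof.* Let the check digits be $2o+c_k$. Equations (13)–(15) give

$$\sum_{k<9h}(c_k-\rho_k)z^k=O(z^{9h}).$$

The coefficients are bounded integers and $z$ is small, so they all vanish. Thus $2(\alpha u_j+u_{j-w})\in\mathcal A$ for $j<h$. The first $w$ values are tiles. By (10) and induction, all later values are tiles and respect $V$. The rule for write pairs enforces $H$.

For the converse, write the solution at positions $5h,\dots,6h-1$ and follow it by $6h$ zeros, so that $T=12h$. Append the mirrored copy, the stop digit, and the check digits $2o+\rho_k$ for $k<9h$. This makes $33h+1$ digits.

These $\rho_k$ lie in $\mathcal A$. Each is odd, is a multiple of $2\alpha$, or is covered by (10). Lemma 4 gives (12). Whatever check digits follow, the left side of (13) is at most

$$\big(2\alpha(\alpha+1)+O(z)\big)z^{9h}.$$

This is smaller than $Y^3$, since $2\alpha(\alpha+1)<\alpha^3$. ∎

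### E. Solutions dominate the survivors

*Proof of Theorem 2.* Each word $s_0\dots s_N$ extending the prescribed prefix occupies a fraction $z^{N+1-r}$ of $\Gamma$. Call a word *short* if it has fewer than $9h$ check digits. Choosing the lengths of the phases and then their digits shows that the survivors with short words occupy a fraction at most

$$p=z^{N+1-r}(N+2)^2(\alpha+1)^{N+1}|\mathcal A|^{9h}.$$

If the instance has no solution, Lemma 5 gives $P\le p$. If it has one, the same lemma gives $P\ge z^{N+1-r}|\mathcal A|^{N-33h}$. Since $|\mathcal A|\ge3(\alpha+1)$,

$$\frac Pp\ge\frac{3^N}{(N+2)^2(\alpha+1)|\mathcal A|^{42h}}\ge2^N$$

when $N$ is a sufficiently large constant multiple of $h$.

An estimate within a factor $2^{N/3}$ therefore decides the instance. A randomized polynomial-time estimator would give NP ⊂ BPP, which implies NP = RP.

For a solvable instance, short words have conditional probability at most $2^{-N}$. A sampler with total variation error $1/2$ thus returns a trajectory containing a solution with probability at least $1/2-2^{-N}$. The digit strips are separated by gaps, so the solution can be read from $O(N)$ bits of the output and then verified. This also gives NP = RP. ∎

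## VI. Conclusions

### A. Summary of results

For the interval maps of Sec. II B, exponentially rare trajectories can be sampled, and their probabilities computed, in polynomial time. The proposal has acceptance at least $e^{-2\varepsilon}$, and each independent sample costs as many operations, up to a constant and one binary search, as computing one trajectory. The guarantee cannot extend to all two-dimensional maps unless NP = RP, even if they are linear, area preserving and uniformly hyperbolic.

### B. Comparison to previous results

In one dimension, Theorem 1 replaces the heuristic polynomial scaling of Ref. [1] by a proof for a new proposal. Once the table is built, the cost per independent sample falls from the heuristic $N^3$ iterations to $O(N)$ operations. The theorem also covers critical points, which Ref. [2] identified as an obstruction.

Backward sampling is due to earlier work [3,4]. References [4,5] apply it to the doubling, tent and fully chaotic logistic maps, whose symbolic dynamics and invariant densities are explicit. The backward probabilities in (8) are a finite-time analogue of the Doob transform used in Ref. [6], and need no spectral gap or invariant density.

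Following the images of boundary points is the idea behind Hofbauer's Markov diagrams and kneading theory [9], including its version with piecewise constant weights [10]. Equation (8) resembles Ulam's discretization [11], but our changing partition introduces no averaging across atoms. Counting by a rounded dynamic program and then sampling from it is a standard device [12]. Our contribution is to combine these ideas into a polynomial bound with relative error, including critical points and finite precision.

Rojas and Yampolsky showed that the physical measure of a logistic map can be non-computable [13]. Theorem 1 shows that finite-time statistics remain tractable at those same parameters.

Moore embedded Turing machines in two-dimensional maps [14], whereas Axiom A systems cannot robustly simulate universal machines in the sense of Ref. [15]. In Theorem 2 the map performs no computation. The difficulty comes entirely from conditioning on survival.

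### C. Discussion

Our algorithm uses the branch structure of the map and has a substantial precomputation. Local proposals may be faster in practice when they work. For power-law escape, as in intermittent maps, direct sampling is already polynomial in $N$, and our gain concerns the exponentially rare events in those maps.

Theorem 2 is a worst-case result for a large hole with cusps. It does not contradict the simulations of Ref. [1], and it leaves open the cost for typical holes. It does show that exponential divergence and decay of correlations in the closed map cannot by themselves guarantee polynomial sampling. In two or more dimensions, a general guarantee must also restrict the geometry of the hole or allow a tolerance in it.

## VII. Appendices

### Appendix 1: Dynamical systems

*Analytic maps.* Every nonconstant real-analytic map of $[0,1]$ satisfies (2) for some $K$, because the zeros of its derivative are finite in number and of finite order.

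*Logistic map.* For $F(x)=\mu x(1-x)$ we have $|F'|=2\mu d_C$ and $|F''/F'|=1/d_C$. The single value $K=8$ works for all $1\le\mu\le4$.

*Pomeau-Manneville map.* For $F(x)=x+x^{1+\nu}\bmod1$ with $\nu>0$, we have $1\le F'\le2+\nu$ and $F''=O(x^{\nu-1})$. Thus (2) holds with $C$ empty and $K\ge1/\nu$ sufficiently large.

*Piecewise linear and open maps.* Piecewise linear maps with nonzero slopes satisfy (2). If a map leaves $[0,1]$, as the open tent map does, the points that leave form the hole. There $F$ may be replaced by any nonconstant linear branch into $[0,1]$.

### Appendix 2: The condition on critical orbits

Suppose that $F$ and $f$ are continuous, so that $J$ consists of edges of the $G_t$. The critical orbits contain at most $|C|(N+1)$ relevant points. Among $|C|(N+1)+1$ equal subintervals of an interval of length $\zeta$ next to an edge, one contains none of them. Moving the edge to its midpoint gives $\gamma$ of order at least $\zeta/N$. Taking $\zeta=2^{-L}$ keeps the cost polynomial.

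To see that some condition is needed, take the logistic map with $\Gamma=[1/4,1/2]$ and $\Lambda=(1/2,1]$. For $\mu\le2$ no point escapes. For $\mu=2+\kappa$ with small $\kappa>0$, the variable $y=1/2-x$ obeys

$$y_{t+1}=\mu y_t^2-\kappa/4 .$$

Until escape we have $0\le\mu y_t\le(\mu/4)^{2^t}$, so all of $\Gamma$ escapes within $O(\log\log(1/\kappa))$ steps. Survival for $N$ steps can therefore depend on exponentially many digits of $\mu$.
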